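\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\hatF}{\widehat{F}}
\newcommand{\hatP}{\widehat{P}}
\newcommand{\hatR}{\widehat{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\bn}{\mathfrak{b}}
\DeclareMathOperator{\nbhd}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The growth of bridge number under annulus twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K^n$ be obtained from a knot $K$ in a compact, orientable $3$-manifold by twisting $n$ times along an annulus $\hatR$. Baker, Gordon and Luecke bounded the bridge number of $K^n$ below by a linear function of $n$ when the pair $(\hatR,K)$ is caught by a surface. We remove this hypothesis and find the optimal slope: it is the wrapping number of $K$ times the bridge number of the framed core of $\hatR$. We then show that, for every $g$, the genus $g$ bridge number of $K^n$ is exactly a linear function with this slope once $n$ is large. No assumption is made on the manifold, the knot or the annulus.
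\end{abstract}
\subjclass[2020]{Primary 57K10, 57K30}

\maketitle

\section{Introduction}
Twisting a knot $K$ in a $3$-manifold $M$ repeatedly along an annulus $\hatR$ gives a sequence of knots $K^n$. Each twist carries the strands of $K$ that cross $\hatR$ once more around the core of $\hatR$, and this gives an evident linear upper bound on the bridge number of $K^n$. Baker, Gordon and Luecke \cite{bgl} proved a linear lower bound under a homological hypothesis. Their theorem has become a standard source of knots of large bridge number \cite{bbl,bkr,btz,pz}, but its slope depends on an auxiliary surface and is typically far below that of the upper bound. In this paper we show that the evident upper bound always gives the true growth of the genus $g$ bridge number.

We write $\bn_{\hatF}(J)$ for the bridge number of a link $J$ with respect to a Heegaard surface $\hatF$, and $\bn_g(J)$ for its minimum over Heegaard surfaces of genus $g$. As in \cite{bgl}, these numbers are at least $1$ (section~\ref{sec:basics}).

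\begin{defn}\label{def:main}
Let $M$ be a compact, connected, orientable $3$-manifold, possibly with boundary. Let $\hatR$ be an annulus in its interior with $\bdry\hatR=L_1\cup L_2$, and let $K$ be a knot or link disjoint from $L_1\cup L_2$. Put $Y=M-\nbhd(L_1\cup L_2)$, $T_i=\bdry\nbhd(L_i)$ and $R=\hatR\cap Y$. Let $\mu_i$ be the meridian and $\lambda_i$ the slope of $R$ on $T_i$, oriented so that the intersection number $\mu_i\cdot\lambda_i$ in $\bdry Y$ does not depend on $i$.

A {\em spanning annulus} is a properly embedded annulus $A\subset Y$ with one boundary component of slope $\lambda_1$ and the other of slope $\lambda_2$. Let $h_A\colon Y\to Y$ be the Dehn twist along $A$ that sends $\mu_1$ to $\mu_1+\lambda_1$ and $\mu_2$ to $\mu_2-\lambda_2$. Then $K^n=h_R^n(K)$ is {\em $K$ twisted $n$ times along $\hatR$}.

The {\em wrapping number} $w$ is the least value of $|A\cap K|$ over spanning annuli $A$ transverse to $K$. The {\em bridge number of the framed core} is
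\[
\beta_{\hatF}=\begin{cases}0&\text{if $\hatR$ can be isotoped into $\hatF$,}\\ \bn_{\hatF}(L_1)&\text{otherwise.}\end{cases}
\]
We write $\beta_g$ for the minimum of $\beta_{\hatF}$ over Heegaard surfaces of genus $g$.
\end{defn}

In \cite{bgl}, the pair $(\hatR,K)$ is {\em caught} by an oriented surface $Q$ in the exterior of $K\cup L_1\cup L_2$ if $Q$ meets each $T_i$ in coherently oriented curves of a slope $p_i\mu_i+q_i\lambda_i$ with $p_i\neq0$. Theorem~1.2 of that paper says that then, unless $\beta_{\hatF}=0$ or this exterior contains a certain essential annulus,
\begin{equation}\label{eq:bgl}
\bn_{\hatF}(K^n)\geq\frac{\min(|q_1+np_1|,|q_2-np_2|)/\max(-36\chi(Q),6)-2g+1}{2\max(\Delta_K,1)}.
\end{equation}
Here $g$ is the genus of $\hatF$, and $\Delta_K$ is the distance from the slope of $\bdry Q$ to the meridian of $K$. Many pairs are not caught. In $S^3$ this happens whenever $L_1$ has linking number zero with both $L_2$ and $K$.

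We use instead surfaces that {\em weakly catch} $\hatR$ (Definition~\ref{def:weak}). Their boundary need not be coherently oriented, and they exist whenever there is something to prove. In section~\ref{sec:proofs} we prove the following.

\begin{thm}\label{thm:lower}
Let $M,K,\hatR$ be as in Definition~\ref{def:main}. Let $\hatF$ be a genus $g$ Heegaard surface of $M$ and put $\beta=\beta_{\hatF}$.
\begin{itemize}
\item[(1).] If $\beta>0$, then some surface $Q\subset Y$, depending only on $M$ and $\hatR$, weakly catches $\hatR$.
\item[(2).] Let $Q$ weakly catch $\hatR$, be transverse to $K$, and have slope $p_i\mu_i+q_i\lambda_i$ on $T_i$. Then for every $n$,
\[
\bn_{\hatF}(K^n)\geq w\beta\Bigl(\min\Bigl(\Bigl|n+\frac{q_1}{p_1}\Bigr|,\Bigl|n-\frac{q_2}{p_2}\Bigr|\Bigr)+12\chi(Q-K)-13g-24\beta\Bigr).
\]
\item[(3).] If $K$ meets $\hatR$ transversely in exactly $w$ points, or if $M$ has finite mapping class group, then $\bn_{\hatF}(K^n)=w\beta|n|+O(1)$.
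\end{itemize}
\end{thm}

If the two exceptional conclusions of \cite[Theorem 1.2]{bgl} fail, then $w\beta\geq1$. Replacing $R$ by a spanning annulus that realizes $w$ changes neither $w$ nor $\beta$. So by (3), no lower bound that depends only on $\hatF$, $K$ and the framed link $L_1\cup L_2$ can have slope greater than $w\beta$.

For the genus $g$ bridge number the error term is eventually constant, and there are no exceptional cases.

\begin{thm}\label{thm:exact}
Let $M,K,\hatR$ be as in Definition~\ref{def:main}, and assume $M$ has a genus $g$ Heegaard splitting. There are integers $c_+$ and $c_-$ such that
\[
\bn_g(K^n)=w\,\beta_g\,|n|+c_\pm\qquad\text{whenever $\pm n$ is sufficiently large.}
\]
If $w\beta_g=0$, then $c_+=c_-=\max_n\bn_g(K^n)$.
\end{thm}

The first part of the next corollary is \cite[Corollary 1.3]{bgl} without the assumption that $(\hatR,K)$ is caught.

\begin{cor}\label{cor:iff}
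In the setting of Theorem~\ref{thm:exact} the following hold.
\begin{itemize}
\item[(1).] The sequence $\bn_g(K^n)$ is unbounded if and only if $K$ meets every spanning annulus and $\hatR$ lies in no genus $g$ Heegaard surface.
\item[(2).] If $M=S^3$ and $L_1\cup L_2$ is not the trivial link, then $\bn_0(K^n)=w\,\bn_0(L_1)\,|n|+c_\pm$ for $\pm n$ large.
\item[(3).] If $K_n$ is obtained from $K$ by $n$ full twists along a disk, then $\bn_g(K_n)=\max_j\bn_g(K_j)$ for all but finitely many $n$.
\end{itemize}
\end{cor}

In section~\ref{sec:applications} we apply Theorem~\ref{thm:exact} to Teragaito's knots and to a family of Berge knots.

\begin{remark}
When $K$ lies in a neighborhood of $\hatR$, the knots $K^n$ lie in a solid torus with core $L_1$. For such satellites, inequalities of the shape ``wrapping number times bridge number'' are due to Schubert \cite{schubert} for $g=0$ and to Taylor and Tomova \cite{tt} for $g=1$. See also Zupan \cite{zupan} for iterated torus knots. In general the knots $K^n$ are not satellites, and no torus is available.
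\end{remark}

\begin{remark}
Our starting point is that of \cite{bgl}: Gabai's thin position \cite{gabai} applied to $L_1\cup L_2$, and annuli built from arcs that are parallel in two surfaces, as in Gordon and Litherland \cite{gl}. Where \cite{bgl} finds one such annulus, we find about $|n|$ of them at each point where $L_1$ crosses a level. We use many levels at once to trap $w$ maxima of $K^n$ about $|n|$ times for each maximum of $L_1$, in the spirit of Schultens' proof \cite{schultens} of Schubert's theorem. Weakly catching surfaces come from the method of Culler and Shalen \cite{cs83,cs84}. When $w\beta_g=0$ we level the twisting curves. Such levelling is familiar from the study of Heegaard surfaces under Dehn filling \cite{mr,rs}, and it was used in \cite{btz} to prove Corollary~\ref{cor:iff}(3) for certain twisted torus knots with $g=0$.
\end{remark}

\begin{remark}
We do not compute $c_\pm$, or the point from which the formula of Theorem~\ref{thm:exact} holds. For a fixed isotopy class $\hatF$, the lower bound is unconditional but the matching upper bound needs a hypothesis as in Theorem~\ref{thm:lower}(3). Indeed, as noted in \cite{bgl}, $\bn_{\hatF}(K^n)$ need not be bounded when $w=0$.
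\end{remark}

\section{Computing Bridge Numbers}

\subsection{Heegaard splittings, bridge numbers, and twists}\label{sec:basics}
A Heegaard surface $\hatF$ divides $M$ into two compression bodies. It determines a height function $f\colon M\to[0,1]$ for which $f^{-1}\{0,1\}$ is the union of $\bdry M$ and two spines, and $f^{-1}(0,1)=\hatF\times(0,1)$. The surfaces $\hatF\times\{t\}$ are the {\em levels}. A link in $\hatF\times(0,1)$ is {\em Morse} if $f$ has only nondegenerate critical points on it, at distinct heights. The number $\bn_{\hatF}(J)$ is the least number of maxima of a Morse link isotopic to $J$. A level meets a Morse link with $b$ maxima in at most $2b$ points.

We will use the following elementary facts.
\begin{itemize}
\item[(F1)] For a spanning annulus $A$, the map $h_R^nh_A^{-n}$ is isotopic to the identity on $T_1\cup T_2$. So it extends to a homeomorphism $\phi_n$ of $M$ that preserves the framed knot $L_1$ and takes $h_A^n(K)$ to $K^n$. In particular $\bn_g(h_A^n(K))=\bn_g(K^n)$. Also, all the $K^n$ have the same wrapping number.
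\item[(F2)] The pair $(M,K^n)$ is obtained from $(M,K)$ by surgery on $L_1$ and $L_2$ along $\mu_1-n\lambda_1$ and $\mu_2+n\lambda_2$.
\item[(F3)] An annulus in $M$ is determined up to isotopy by its framed core. If a level separates the two boundary components of an annulus, then a nearby level meets the annulus transversely, and one curve of intersection is a core. The annulus and the level induce the same framing on this core, so the annulus can be isotoped into $\hatF$.
\item[(F4)] A compressing disk for $T_i$ in $Y$ has slope $\lambda_i$, since its boundary has zero intersection number with $R$. If there is such a disk, then $\hatR$ is unknotted and untwisted, so $\beta_{\hatF}=0$ for every $\hatF$.
\end{itemize}

\begin{lemma}\label{lem:upper}
Let $A$ be a spanning annulus meeting $K$ transversely in $w$ points. For each $\hatF$ there is a constant $C$ such that $\bn_{\hatF}(h_A^n(K))\leq w\beta_{\hatF}|n|+C$ for all $n$.
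\end{lemma}

\begin{proof}
If $\beta_{\hatF}=0$, then by (F3) we may isotop $A\cup K$ so that $A$ lies in a level and $K$ crosses it vertically. Twisting along $A$ then preserves heights, and the number of maxima does not change.

Otherwise arrange that $L_1$ and the curve $c=A\cap T_1$ each have $\beta_{\hatF}$ maxima. Slide the points of $A\cap K$ along $A$ into a thin collar of $T_1$, so that $K$ crosses $A$ in short arcs lying on distinct parallel copies of $T_1$. Then $h_A^n$ replaces each short arc by an arc that runs $|n|$ times along $c$. Each new arc has at most $\beta_{\hatF}|n|+O(1)$ maxima.
\end{proof}

\subsection{$Q$ weakly catches $\hatR$}\label{sec:catch}

\begin{defn}\label{def:weak}
Let $W$ be a compact, orientable $3$-manifold, and let $\lambda_1,\dots,\lambda_l$ be slopes on distinct torus components $T_1,\dots,T_l$ of $\bdry W$. Let $Q\subset W$ be an oriented, properly embedded surface, each component of which meets some $T_i$. We say that $Q$ {\em weakly catches} these slopes if for each $i$
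\begin{itemize}
\item[(i)] $\bdry Q\cap T_i$ is a non-empty family of essential curves whose slope is not $\lambda_i$; and
\item[(ii)] no path in $Q$ joining oppositely oriented components of $\bdry Q\cap T_i$ is homotopic in $W$, rel endpoints, into $T_i$.
\end{itemize}
When $W=Y$ and the slopes are those of $R$, we say that $Q$ {\em weakly catches $\hatR$}.
\end{defn}

Condition (ii) is empty when the curves are coherently oriented. So a catching surface with $\Delta_K=0$ gives a weakly catching surface once its meridians on $K$ are capped off with disks. A surface that weakly catches $\hatR$ has no disk components, by (F4).

\begin{lemma}\label{lem:exist}
If each $T_i$ is incompressible in $W$, then any slopes $\lambda_1,\dots,\lambda_l$ are weakly caught by some surface.
\end{lemma}

\begin{proof}
{\bf (1) Reductions.}
The manifold $W$ is built from irreducible, $\bdry$-irreducible manifolds by connected sums and by attaching $1$-handles away from the $T_i$. These pieces are $\pi_1$-injective in $W$. So it is enough to find a surface in each piece that contains some $T_i$, and to take the union. Next, conditions (i) and (ii) persist when a surface is intersected with a submanifold containing the $T_i$. So we may double $W$ along its boundary components of genus at least two.

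Thus we assume that $W$ is irreducible and that $\bdry W$ consists of incompressible tori. If $W=T^2\times I$, take a vertical annulus whose slope is not one of the $\lambda_i$. Otherwise cut $W$ along its JSJ tori. Each piece is Seifert fibered or has a finite volume hyperbolic interior \cite{thurston}, and none is a solid torus or $T^2\times I$. Fix a fibration of each Seifert piece, using the base $D^2(2,2)$ for the twisted $I$-bundle over the Klein bottle. The fibers on the two sides of a JSJ torus have different slopes.

Let $\calZ$ be the set of Seifert pieces that contain some $T_i$ on which the fiber is $\lambda_i$. For a piece $V\notin\calZ$, {\em mark} each $T_i\subset\bdry V$ with the slope $\lambda_i$, and mark each torus glued to a piece of $\calZ$ with the fiber of that piece. No marked slope is a fiber of $V$.

{\bf (2) Pieces not in $\calZ$.}
Suppose $V\notin\calZ$ has a marked torus. We find an incompressible, $\bdry$-incompressible, orientable surface $Q_V\subset V$ that misses the unmarked tori and has the same geometric intersection number $d>0$ with every marked slope.

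Consider the algebraic set of representations $\pi_1V\to PSL_2(\mathbb C)$ in which all marked slopes have the same squared trace $z$, and all elements of unmarked peripheral subgroups have squared trace $4$. We claim that $z$ takes infinitely many values on this set.

If $V$ is hyperbolic, this follows from Thurston's deformation theorem: near the complete structure, the complex lengths of any chosen slopes, one on each cusp, can be prescribed freely, and a cusp stays complete when its length is $0$ \cite{nz}. If $V$ is Seifert fibered, then each marked slope projects to a non-zero power of a boundary curve of the base orbifold. If the base has negative Euler characteristic, it has hyperbolic structures with cusps at the unmarked boundary curves and geodesics of any prescribed lengths at the marked ones. Otherwise the base is $D^2(2,2)$, and we send its generators to half-turns about two points of $\mathbb H^2$ at any distance. Since $\mathrm{Isom}(\mathbb H^2)\subset PSL_2(\mathbb C)$, the claim follows.

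Choose an irreducible curve in this algebraic set on which $z$ is not constant, and an ideal point where $z$ has a pole. By Culler--Shalen theory (\cite{cs83}, and \cite{bz} for $PSL_2$), $\pi_1V$ acts without inversions on a simplicial tree so that the translation length of each element $\gamma$ is a fixed multiple of the order of the pole of $\tr^2\gamma$, and is zero if there is no pole. So all marked slopes have the same translation length $d>0$. Each marked peripheral subgroup acts by translations on a line, and each unmarked one fixes a vertex.

Take an equivariant map from the universal cover of $V$ to the tree that is affine on the marked boundary planes and maps each unmarked one to a vertex. After making it transverse, the preimage of the midpoints of the edges descends to a two-sided surface in $V$ with the required boundary. Compress this surface fully and discard closed components to get $Q_V$. Distinct boundary lines in one boundary plane map to distinct points of the tree. So no path in the original surface between distinct boundary curves is homotopic into $\bdry V$, and therefore $Q_V$ contains no $\bdry$-parallel annulus. As $\bdry V$ consists of incompressible tori, $Q_V$ is $\bdry$-incompressible and has no disk components.

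{\bf (3) Pieces in $\calZ$.}
Taking parallel copies, we may assume that $d$ is the same for all $V$ and is as divisible as we please. In each $Z\in\calZ$ choose one torus $T_i$ with fiber $\lambda_i$. On every other torus of $\bdry Z$ we prescribe a family of parallel curves meeting the fiber $d$ times, as follows.
\begin{itemize}
\item On a torus glued to $V\notin\calZ$, use the curves of $\bdry Q_V$.
\item On a torus with pieces of $\calZ$ on both sides (possibly the same piece) and fibers $\gamma,\gamma'$, use the class $\frac{d}{|\gamma\cdot\gamma'|}(\gamma+\gamma')$.
\item On a torus of $\bdry W$, use $d$ copies of a slope that meets the fiber once and is not one of the $\lambda_j$.
\end{itemize}
These curves extend to a horizontal surface $Q_Z\subset Z$. To see this, extend them over collars, and take meridian disks meeting a regular fiber $d$ times in a neighborhood of each exceptional fiber. Join these by $d$ horizontal rectangles over each of a system of bands in the base, chosen so that what remains of $Z$ is a collar of the chosen torus $T_i$.

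{\bf (4) The surface.}
Let $Q$ be the frontier of a regular neighborhood of the union of all the $Q_V$ and $Q_Z$. It is orientable and satisfies (i). Two-sided horizontal surfaces are incompressible and $\bdry$-incompressible. So the double $DQ\subset DW$ is cut by incompressible tori into incompressible, $\bdry$-incompressible pieces, none of which is a disk. By the usual innermost circle and outermost arc argument, $DQ$ is incompressible, and hence $\pi_1$-injective.

Suppose a path in $Q$ joining distinct boundary components were homotopic rel endpoints into $T_i$. Its double would be null-homotopic in $DW$, and so in $DQ$. But it crosses a component of $\bdry Q$ exactly once. This proves (ii). Finally, discard the components of $Q$ that miss all the $T_i$.
\end{proof}

\subsection{Thin position}\label{sec:thin}
In this section and the next, $J$ is a Morse link with $b$ maxima for a Heegaard surface $\hatF$ of genus $g$. The link $L=L_1\cup\dots\cup L_l$ is disjoint from $J$ and is the boundary of a family of disjoint annuli. There will be just one annulus, except in the proof of Lemma~\ref{lem:bounded}. We use the notation $Y,T_i,\mu_i,\lambda_i$ of Definition~\ref{def:main} for $L$.

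Let $Q\subset Y$ be a compact, oriented surface transverse to $J$. It is properly embedded, except that we allow boundary components in the interior of $Y-J$. We call these {\em free}; they too occur only in Lemma~\ref{lem:bounded}. Assume that $\bdry Q\cap T_i$ is a non-empty family of curves of slope $p_i\mu_i+q_i\lambda_i$ with $p_iq_i\neq0$, and put $\rho_i=q_i/p_i$.

Keeping $J$ fixed, isotop $L$ in $M-J$, carrying $Q$ and the annuli along, to a Morse position that minimizes lexicographically
\[
\bigl(\text{number of maxima},\ \text{number of pairs of a minimum and a higher maximum}\bigr).
\]
We say that $L$ is {\em thin}, and write $d_i$ for the number of maxima of $L_i$. If consecutive critical values $c<c'$ of $L$ come from a minimum and a maximum respectively, a closed interval slightly smaller than $[c,c']$ is a {\em middle slab}. Every arc of $L$ that rises from a minimum to a maximum crosses a middle slab.

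Let $\hatP$ be a level in a middle slab, transverse to $Q$. A {\em high disk on $T_i$} at $\hatP$ is a disk in $Q-J$ bounded by an arc of $\hatP\cap Q$ and an arc of $\bdry Q\cap T_i$ whose interior lies above $\hatP$. The interior of the disk may meet $\hatP$ in circles. {\em Low disks} are defined in the same way.

Normalize $Q$ as in \cite{gabai,bgl}. Take $\nbhd(L)$ thin, and foliate each $T_i$ by meridians that are level in the middle slabs. Make $\bdry Q$ transverse to these meridians, so that each strand has one critical point as it passes a critical point of $L$ and no others. Let $Q$ hang below $L$ near each maximum and rise above $L$ near each minimum. Then each middle slab has a high disk at its top and a low disk at its bottom.

Call a height in a middle slab {\em exceptional} if it is the height of a point of $Q\cap J$, or of a critical point of $f$ on $Q$ or on its free boundary. By general position, there are finitely many such points, their heights are distinct, and none of these heights is a critical value of $J$.

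\begin{lemma}\label{lem:level}
Each middle slab contains an interval of non-exceptional levels at which either there are no high or low disks, or all high and low disks are on a single torus $T_i$ with $d_i=1$.
\end{lemma}

\begin{proof}
This is Gabai's argument, in a form close to that of \cite[section 2]{bgl}.

\begin{claim}\label{clm:highlow}
Let $t_0$ be an interior height of the slab that is not a critical value of $J$, and let $\epsilon>0$ be small. If there is a high disk $E$ on $T_i$ at height $t_0+\epsilon$ and a low disk $E'$ on $T_{i'}$ at height $t_0-\epsilon$, then $i=i'$ and $d_i=1$.
\end{claim}

\begin{proof}
Near the level $t_0$ there is a vector field $\xi$ on $Y$ with $df(\xi)=1$ that is tangent to $J$ and to the tori, and transverse to $Q$. Indeed, this level contains at most one point where $Q$ is tangent to the level or meets $J$. Co-orient $Q$ so that the upward direction, or the upward direction of $J$, is positive at that point. Fields with the stated properties that are positively transverse to $Q$ then exist locally, and a partition of unity combines them. For small $\epsilon$, no flow line meets $Q$ twice between the heights $t_0\pm\epsilon$. Extend the flow over $\nbhd(L)$ by coning, and call its direction vertical.

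The boundaries of $E$ and $E'$ lie at different heights, and both meet $\bdry Q$. So $E$ and $E'$ are disjoint. Extend them radially to $L$, which they meet in arcs $\alpha$ and $\alpha'$. Isotop $\alpha$ and $\alpha'$ across these disks to level arcs $e$ and $e'$ at heights $t_0+\epsilon$ and $t_0-\epsilon$. This isotopy misses $J$. Since $e$ and $e'$ can be rounded to a single maximum and a single minimum, thinness shows that $\alpha$ and $\alpha'$ each had just one critical point.

By the choice of $\xi$, the vertical projections of $e$ and $e'$ meet only in common endpoints. If there is no common endpoint, push $e$ down and $e'$ up until they pass each other. This keeps the number of maxima and lowers the second complexity. If there is one common endpoint, the projections form an embedded arc, and in the vertical rectangle over this arc we can cancel the maximum with the minimum. Both cases contradict thinness. So there are two common endpoints, and $\alpha,\alpha'$ lie on one component of $L$, which has a single maximum.
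\end{proof}

The exceptional heights cut the slab into intervals. On each interval, the set of tori carrying a high disk and the set carrying a low disk are constant. If some interval has no disk of either kind, we are done. Otherwise let $I$ be the lowest interval with a high disk. There is a low disk either in $I$ or in the interval just below it. By Claim~\ref{clm:highlow}, all high disks in $I$ are on one torus $T_i$, and $d_i=1$. By the same claim applied at a point of $I$, any low disk in $I$ is on $T_i$ as well.
\end{proof}

Call $L$ {\em stacked} if every level transverse to $L$ meets it in at most two points. Then any two components of $L$ are separated by a level. Let $2s$ be the largest number of points in which a level in a middle slab meets a single component of $L$.

\begin{lemma}\label{lem:widest}
If $L$ is not stacked, then some level $\hatP$ in a middle slab meets some $L_i$ in $2s$ points and has no high or low disk on $T_i$.
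\end{lemma}

\begin{proof}
If $s\geq2$, take a slab and a component $L_i$ that realize $s$. Then $d_i\geq2$, and Lemma~\ref{lem:level} gives the level. Suppose $s=1$. The largest intersection of $L$ with a level occurs in a middle slab, so some middle slab meets at least two components. At a level given by Lemma~\ref{lem:level}, at most one of them carries high or low disks.
\end{proof}

\subsection{Combinatorics}\label{sec:comb}
Let $\widehat{\calP}$ be a finite union of non-exceptional levels in middle slabs, transverse to $J$. Assume that they have no high or low disks on $T_1$, and that together they meet $L_1$ in $m>0$ points. Put $\calP=\widehat{\calP}\cap Y$. Let $\calP^\bullet$ denote either $\calP$ or $\calP-J$, and assume:
\begin{itemize}
\item[(E)] no arc of $\calP\cap Q$ with both ends on $\bdry Y$ cuts off a disk from $\calP^\bullet$.
\end{itemize}
An arc that cut off such a disk would have both ends on one meridian. By orientability (the parity rule), it would join oppositely oriented components of $\bdry Q$. Hence (E) holds with $\calP^\bullet=\calP$ if $Q$ weakly catches the slopes $\lambda_i$ in $Y$. It holds with $\calP^\bullet=\calP-J$ if $Q$ weakly catches them in the exterior of $J\cup L$.

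On each $T_i$ choose coordinates $(\theta,\varphi)\in(\mathbb R/\mathbb Z)^2$ in which the meridians of the foliation are the circles of constant $\theta$, the $\theta$- and $\varphi$-directions represent $\lambda_i$ and $\mu_i$, and $\bdry Q$ is straight with direction $(\rho_i,1)$. By our convention, these coordinates induce the same orientation of $\bdry Y$ on all the tori.

Let $N$ be the largest integer less than $|\rho_1|$, and assume $N\geq2$. Put the origin of $T_1$ at a point of $\bdry\calP\cap\bdry Q$. Then
\[
v=\{(\theta,\theta/\rho_1):0\leq\theta\leq N\}
\]
is an arc of $\bdry Q$ that runs $N$ times along $L_1$ and less than once around it. It meets $\bdry\calP$ in consecutive points $x_0,x_1,\dots,x_{Nm}$. For $0\leq j\leq(N-1)m$, let $\tau_j$ be the subarc of $v$ from $x_j$ to $x_{j+m}$. Let $\sigma_j\subset\bdry\calP$ be the segment from $x_j$ to $x_{j+m}=x_j+(0,1/\rho_1)$ with displacement $(0,1/\rho_1)$. The interiors of the $\sigma_j$ are disjoint from each other and from $v$, and $\sigma_j\cup\tau_j$ is a simple closed curve of slope $\lambda_1$.

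Let $e_j$ be the arc of $\calP\cap Q$ that starts at $x_j$. Call it {\em proper} if it does not end on the free boundary. A proper $e_j$ does not cut off a disk from $Q-J$, since an outermost arc in such a disk, taken from the same level, would give a high or low disk on $T_1$.

A {\em band} in a surface is an embedded rectangle $[0,1]^2$ that meets the boundary in its two {\em ends} $[0,1]\times\{0,1\}$. Its {\em fibers} are the arcs $\{t\}\times[0,1]$. In a connected, orientable surface $S$ of finite type, a family of disjoint arcs that cut off no disks falls into at most $\max(-3\chi(S),1)$ parallel classes. (When $\chi(S)<0$, complete one arc from each class to an ideal triangulation.) So these arcs are fibers of disjoint bands having at most $\max(-6\chi(S),2)$ ends in all.

Enclose the proper arcs $e_j$ in this way in bands of $\calP^\bullet$, and also in bands of $Q-J$. Call an index $j$ {\em good} if $e_j$ and $e_{j+m}$ are proper and
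\begin{itemize}
\item[(P)] $\sigma_j$ lies in an end of one of the bands of $\calP^\bullet$; and
\item[(Q)] $\tau_j$ lies in an end of one of the bands of $Q-J$.
\end{itemize}

\begin{lemma}\label{lem:count}
Let $Q_0$ be the component of $Q$ containing $v$, and put $a=\max(-6\chi(Q_0-J),2)$. Among the indices $j$ for which $e_j$ and $e_{j+m}$ are proper,
\begin{itemize}
\item[(1).] at most $a$ in each residue class modulo $m$ fail (Q); and
\item[(2).] for each component $P^\bullet$ of $\calP^\bullet$, at most $\max(-6\chi(P^\bullet),2)$ with $x_j\in P^\bullet$ fail (P).
\end{itemize}
\end{lemma}

\begin{proof}
On the boundary of either surface there are as many gaps between consecutive ends of bands as there are ends. If $j$ fails (Q) or (P), then $\tau_j$ or $\sigma_j$ contains such a gap. The $\tau_j$ in one residue class have disjoint interiors, and so do all the $\sigma_j$.
\end{proof}

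For a good index $j$, let $D_j\subset\calP^\bullet$ and $B_j\subset Q-J$ be the sub-bands with ends $\sigma_j$ and $\tau_j$. Both have sides $e_j$ and $e_{j+m}$.

\begin{lemma}\label{lem:annuli}
\begin{itemize}
\item[(1).] If $j$ is good, the other ends of $D_j$ and $B_j$ lie on a torus $T_i$ with $\rho_1\rho_i<0$. In particular $i\neq1$, and the $D_j$ have disjoint interiors.
\item[(2).] For each good $j$ there is a disk $D_j^*$, made from a connected subsurface $U_j\subset D_j$ containing $\bdry D_j$ by attaching disks that miss $J$. The interiors of the $D_j^*$ are disjoint from each other and from all the $B_k$.
\item[(3).] $A_j=B_j\cup D_j^*$ is a properly embedded annulus in $Y$ with slopes $\lambda_1$ and $\lambda_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma'$ and $\tau'$ be the other ends of $D_j$ and $B_j$. Both are straight segments on one torus $T_i$, running from the far endpoint of $e_j$ to that of $e_{j+m}$. The loop they form is homotopic in $Y$ to $\sigma_j\cup\tau_j$. So it has zero intersection number with the annulus of the given family that is incident to $L_i$. That is, $\sigma'$ and $\tau'$ have the same displacement $\eta\neq0$ in the coordinate $\varphi$. As vectors, $\tau'=\eta(\rho_i,1)$ and $\sigma'=\eta(0,1)$, and the frame $(\tau',\sigma')$ has determinant $\eta^2\rho_i$. In the same way, the determinant of $(\tau_j,\sigma_j)$ has the sign of $\rho_1$.

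The directions pointing into $B_j$ and into $D_j$ form a normal frame along $e_j$. Since $e_j$ enters $Y$ at one end and leaves it at the other, this frame gives opposite orientations of $\bdry Y$ at the two ends. So $\rho_1\rho_i<0$. Each band containing some $D_j$ thus has just one end on $T_1$, and (1) follows because the $\sigma_j$ have disjoint interiors.

Let $j$ and $k$ be good. The set $D_j\cap B_k$ is a union of components of $\calP\cap Q$. An arc among them has its endpoints on $\bdry Y$, and by (E) it joins the two ends of $D_j$. So it has an endpoint in $\sigma_j\cap\tau_k\subset\{x_j,x_{j+m}\}$, and it is a side of $D_j$. Hence the $D_j$ meet the $B_k$ only in their sides and in circles.

The union of the $B_k$ is a disjoint union of bands that miss $J$. Take a circle that is innermost in this union, lying in $D_j$ say. Replace the disk that it bounds in $D_j$ by a push-off of the disk that it bounds in the bands. Repeating this removes all the circles and proves (2).

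Now $A_j$ is an embedded annulus. Its boundary on $T_i$ is the simple closed curve $\sigma'\cup\tau'$, whose displacement is $(\eta\rho_i,0)\neq0$. This curve has slope $\lambda_i$, which proves (3).
\end{proof}

For the rest of this section $L=L_1\cup L_2$ bounds a single annulus, so each $A_j$ is a spanning annulus. A twist along $A_j$ changes $\rho_1$ and $\rho_2$ by opposite amounts. As $\rho_1\rho_2<0$, one of $h_{A_j}^{\pm1}$ increases both $|\rho_1|$ and $|\rho_2|$ by $1$. We call it the {\em outward twist} along $A_j$.

\begin{lemma}\label{lem:insert}
If $j$ is good and $h$ is the outward twist along $A_j$, then $\bn_{\hatF}(h(J))\leq b+d_1|A_j\cap J|$.
\end{lemma}

\begin{proof}
Put $c=\sigma_j\cup\tau_j$. Take a collar $T_1\times[0,1]$ so thin that it misses $J$, it meets $A_j$ in $c\times[0,1]$, and each $\tau_j\times\{u\}$ has exactly $d_1$ maxima. All points of $A_j\cap J$ lie in the connected level surface $U_j$. Slide them within $U_j$ to interior points of $\sigma_j\times[0,1]$ on distinct tori $T_1\times\{u\}$. This extends to an isotopy of $Y$ that preserves $A_j$ and all heights. Near each of these points we may take $J$ to be a short arc in the torus, parallel to $v$. The link $J$ still has $b$ maxima.

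We may take $h$ to be a Dehn twist about $c\times\{u\}$ on each torus of the collar, and to move $J$ only in the short arcs. Orient the short arcs, the curves $\bdry Q\cap T_1$, and $c$ by increasing $\theta$. Since $h$ increases $|\rho_1|$, it replaces each short arc by the oriented resolution of its crossing with $c\times\{u\}$. The new arc follows $\sigma_j$ to $x_j$, then follows $\tau_j$, and then returns along $\sigma_j$ from $x_{j+m}$ to the crossing. Tilt the two pieces along $\sigma_j$ slightly, so that $\theta$ is strictly increasing. The only critical points of the new arc are then those of $\tau_j\times\{u\}$. So each point of $A_j\cap J$ adds exactly $d_1$ maxima.
\end{proof}

\begin{prop}\label{prop:main}
Suppose that $L=L_1\cup L_2$ is thin and not stacked, and that $Q$ weakly catches the annulus bounded by $L$. Let $k$ be an integer with $1\leq k\leq\max(d_1,d_2)$, and suppose that
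\[
\Lambda_k=\min(|\rho_1|,|\rho_2|)+12\chi(Q-J)-13g-24k
\]
is positive. Then $\rho_1\rho_2<0$, and there is a spanning annulus $A$ such that
\begin{itemize}
\item[(1).] $b\geq k\Lambda_k\,|A\cap J|$; and
\item[(2).] the outward twist $h$ along $A$ satisfies $\bn_{\hatF}(h(J))\leq b+\max(d_1,d_2)\,|A\cap J|$.
\end{itemize}
\end{prop}

\begin{proof}
The statement is symmetric in $L_1$ and $L_2$. Put $r=\min(|\rho_1|,|\rho_2|)$ and $x=-\chi(Q-J)$. We take $\calP^\bullet=\calP$. All the arcs $e_j$ are proper, and $N\geq r-1$. Since no component of $Q$ is a disk or a sphere, $x\geq0$ and $a\leq6x+2$. Every level of $\calP$ has $-\chi\leq2g-2+4s$. So by Lemma~\ref{lem:count}, at most $12g+24s-12$ indices on each level fail (P).

In each of the two cases below we will see that good indices exist. We let $A$ be an annulus $A_j$ for which $\omega=|A_j\cap J|$ is least. Then $\rho_1\rho_2<0$ by Lemma~\ref{lem:annuli}, and (2) holds by Lemma~\ref{lem:insert}. It remains to prove (1).

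\smallskip
{\bf Case 1: $s\geq k$.}
Let $\widehat{\calP}$ be the single level of Lemma~\ref{lem:widest}, and call the component given there $L_1$. Then $m=2s$. Each residue class contains at least $N-1$ indices, so the number of good indices is at least
\[
2s(N-1-a)-(12g+24s-12)\geq2s(r-6x-6g-16)\geq2k\Lambda_k.
\]
The disks $D_j$ have disjoint interiors, and each contains at least $\omega$ points of $J$. Hence $2b\geq|\widehat{\calP}\cap J|\geq2k\Lambda_k\omega$.

\smallskip
{\bf Case 2: $s<k$.}
We may assume $d_1\geq k\geq2$. By Lemma~\ref{lem:level}, every middle slab contains a level with no high or low disk on $T_1$. Let $\widehat{\calP}$ consist of one such level from each middle slab.

Orient $L_1$ by increasing $\theta$. Call $j$ a {\em peak} if $L_1$ crosses $\widehat{\calP}$ upward at the meridian through $x_j$ and downward at the meridian through $x_{j+1}$. For a peak, $x_j$ and $x_{j+1}$ lie in the same level. Since every monotone arc of $L_1$ between critical points crosses $\widehat{\calP}$, the peaks make up exactly $d_1$ residue classes modulo $m$. They lie on at most $d_1$ levels.

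Call a peak $j<(N-1)m$ {\em regular} if both $j$ and $j+1$ are good. In each of the $d_1$ classes there are $N-1$ candidates, and for at most $2a$ of them $j$ or $j+1$ fails (Q). An index that fails (P) spoils at most one peak. As $s\leq k-1$, the number of regular peaks is at least
\begin{equation}\label{eq:peaks}
d_1\bigl(N-1-2a-(12g+24k-36)\bigr)\geq d_1(\Lambda_k+g+30).
\end{equation}

Let $\calG$ be the union of the $B_j$ and $D_j^*$ over all good $j$. By Lemma~\ref{lem:annuli}, $\calG$ is a properly embedded copy of $G\times[0,1]$, where $G$ is the graph $\calG\cap T_1$. For a regular peak $j$, the segments $\sigma_j$ and $\sigma_{j+1}$ and two subarcs of $v$ bound a parallelogram $\Pi_j\subset T_1$. It is a face of $G$, and it lies on the upper side of both $\sigma_j$ and $\sigma_{j+1}$.

The frontier of a regular neighborhood of $\calG$ in $Y$ has an annulus component $S_j$ with a boundary curve in $\Pi_j$. This annulus runs parallel to $D_j^*$ and $D_{j+1}^*$, on the upper sides of $U_j$ and $U_{j+1}$, and otherwise parallel to $B_j\cup B_{j+1}$. So the $S_j$ are disjoint, and each meets $J$ in at least $2\omega$ points. At each of these points, $J$ ascends in the direction leading away from $\calG$.

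The curves $S_j\cap T_1$ bound disjoint disks inside the $\Pi_j$. The complement of these disks in $T_1$ is connected. So it lies in a single component $O$ of $Y-\bigcup S_j$, and $O$ is adjacent to every $S_j$ on the side that faces $\calG$. If $O$ lies on both sides of $S_j$, then some loop crosses $S_j$ once and misses the other annuli. So the number of such $S_j$ is at most
\[
\operatorname{rank}H_1(Y)\leq\operatorname{rank}H_1(M)+2\leq2g+2\leq d_1(g+1).
\]
By \eqref{eq:peaks}, at least $d_1\Lambda_k$ annuli remain. They form the frontier of the region $\Omega=\overline{Y-\overline{O}}$. Hence $J\cap\Omega$ contains at least $d_1\Lambda_k\omega$ arcs. Each of these arcs ascends from both of its endpoints, so it contains a maximum of $J$. Therefore $b\geq d_1\Lambda_k\omega\geq k\Lambda_k\omega$.
\end{proof}

\subsection{Proof of main theorems}\label{sec:proofs}
We return to the notation of Definition~\ref{def:main}.

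\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\beta>0$, then $T_1$ and $T_2$ are incompressible in $Y$ by (F4). So Lemma~\ref{lem:exist} gives (1).

For (2) we may assume that the right side of the inequality is positive. Put $J=K^n$ in a position with $\bn_{\hatF}(K^n)$ maxima, and make $L=L_1\cup L_2$ thin. The surface $Q_n=h_R^n(Q)$ weakly catches $\hatR$, and
\begin{equation}\label{eq:rho}
\chi(Q_n-J)=\chi(Q-K),\qquad\rho_1=\frac{q_1}{p_1}+n,\qquad\rho_2=\frac{q_2}{p_2}-n.
\end{equation}
Since $\beta>0$, (F3) shows that $L$ is not stacked. Also $d_1\geq\bn_{\hatF}(L_1)=\beta$. Apply Proposition~\ref{prop:main} to $Q_n$ with $k=\beta$. The annulus $A$ meets $J$ in at least $w$ points by (F1), and (2) follows.

For (3), the lower bound follows from (1) and (2). If $\hatR$ meets $K$ in $w$ points, the upper bound is Lemma~\ref{lem:upper}. In general, let $A$ realize $w$ and let $\phi_n$ be as in (F1). Then $\bn_{\hatF}(K^n)=\bn_{\phi_n^{-1}\hatF}(h_A^n(K))$. Since $\phi_n$ preserves the framed knot $L_1$, we have $\beta_{\phi_n^{-1}\hatF}=\beta$. If the mapping class group of $M$ is finite, the surfaces $\phi_n^{-1}\hatF$ fall into finitely many isotopy classes. Apply Lemma~\ref{lem:upper} to each of them.
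\end{proof}

The next lemma handles the case $w\beta_g=0$ of Theorem~\ref{thm:exact}. The idea is to share the twisting at each $L_i$ between two parallel curves. Their numbers $\rho$ then have the same sign, so Lemma~\ref{lem:annuli} cannot produce an annulus between them.

\begin{lemma}\label{lem:bounded}
If the sequence $\bn_g(K^n)$ is bounded, then $\bn_g(K^n)=\max_j\bn_g(K^j)$ for all sufficiently large $|n|$.
\end{lemma}

\begin{proof}
If $w=0$, the sequence is constant by (F1). So assume $w>0$, and let $B$ be an upper bound for the sequence.

Let $X$ be the exterior of $K\cup L_1\cup L_2$. If $T_i$ is compressible in $X$, then $\lambda_i$ bounds a disk in $X$ by (F4). The surgery on $L_i$ in (F2) then changes neither $K$ nor the other framed component, and we omit $L_i$ from what follows. If both are omitted, the sequence is constant. For each remaining $L_i$, let $L_i'$ be its push-off along $\lambda_i$, and let $\hatR_i$ be the thin annulus between them, which misses $K$. Let $X'$ be the exterior of $K$ and the links $L_i\cup L_i'$. The tori $T_i$ and $T_i'$ are incompressible in $X'$. By Lemma~\ref{lem:exist}, some surface $Q\subset X'$ weakly catches the slopes given by the $\hatR_i$.

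Write $n=n'+n''$ with $|n'-n''|\leq1$. Do surgery on $L_1,L_1'$ along $\mu-n'\lambda$ and $\mu-n''\lambda$, and on $L_2,L_2'$ along $\mu+n'\lambda$ and $\mu+n''\lambda$. Twisting along $\hatR_i$ transfers all the surgery on $L_i'$ to $L_i$. So by (F2) the result is $(M,K^n)$. The cores of the surgeries form a link $L$ that bounds annuli disjoint from $J=K^n$; we still call them $\hatR_i$. With respect to the new meridians, the numbers $\rho$ of $Q$ are $n/2+O(1)$ on $T_1$ and $T_1'$, and $-n/2+O(1)$ on $T_2$ and $T_2'$.

Choose $\hatF$ and a position of $J$ that realize $\bn_g(K^n)\leq B$, and make $L$ thin. Regard the curves of $\bdry Q$ on $\bdry\nbhd(J)$ as free. The number of these curves, and the number of times they run along $J$, do not depend on $n$. As $J$ has at most $B$ maxima, we may arrange that every level meets them in at most $c$ points, with $c$ independent of $n$.

Suppose that $L$ is not stacked. Apply section~\ref{sec:comb} to the level and the component given by Lemma~\ref{lem:widest}, with $\calP^\bullet=\calP-J$ and $m=2s\geq2$. At most $2c$ indices $j$ have $e_j$ or $e_{j+m}$ improper, and $-\chi(\calP^\bullet)\leq2g-2+4m+2B$. By Lemma~\ref{lem:count}, the number of good indices is at least
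\[
m(N-1-a)-(12g+24m+12B)-2c,
\]
where $a$ is bounded in terms of $Q$ and $N=|n|/2+O(1)$. This is positive for large $|n|$. Lemma~\ref{lem:annuli} then gives an annulus that misses $J$, has slope $\lambda$ at both ends, and joins two tori whose numbers $\rho$ have opposite signs. So neither $L_i$ was omitted, and the annulus joins $T_1$ or $T_1'$ to $T_2$ or $T_2'$. View it in the original $M$, and slide its boundary along the $\hatR_i$ to $L_1\cup L_2$. It becomes a spanning annulus that misses $K$. This contradicts $w>0$.

So $L$ is stacked when $|n|$ is large. By (F3), each $\hatR_i$ has a core $c_i$ that lies in a level and whose framing by that level is $\lambda$. These cores miss $J$ and each other. For any integer $j$, surgery on $c_1$ along $\mu-j\lambda$ and on $c_2$ along $\mu+j\lambda$ turns $(M,K^n)$ into $(M,K^{n+j})$. Each surgery amounts to cutting along a level and regluing by a power of the Dehn twist about $c_i$, supported away from $J$. The result again has the height function of a genus $g$ Heegaard splitting, and the link has the same number of maxima. Hence $\bn_g(K^{n+j})\leq\bn_g(K^n)$ for all $j$.
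\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $\beta=\beta_g$. By Lemma~\ref{lem:upper} and (F1), there is a constant $C$ with
\begin{equation}\label{eq:upper}
\bn_g(K^n)\leq w\beta|n|+C\quad\text{for all $n$.}
\end{equation}
If $w\beta=0$, the theorem follows from Lemma~\ref{lem:bounded}. So assume $w\beta>0$, and fix a surface $Q$ that weakly catches $\hatR$.

Let $|n|$ be large. Choose a genus $g$ Heegaard surface $\hatF$ and a position of $J=K^n$ with $b=\bn_g(K^n)$ maxima, and make $L$ thin. Since $\beta_{\hatF}\geq\beta>0$, the link $L$ is not stacked and $d_1\geq\beta$. Apply Proposition~\ref{prop:main} to $h_R^n(Q)$. By \eqref{eq:rho}, $\Lambda_\beta$ and $\Lambda_{\beta+1}$ equal $|n|+O(1)$, with an error that does not depend on $\hatF$.

If $\max(d_1,d_2)>\beta$, then taking $k=\beta+1$ gives $b\geq w(\beta+1)\Lambda_{\beta+1}$. This contradicts \eqref{eq:upper} for large $|n|$. So $\max(d_1,d_2)=\beta$. Taking $k=\beta$ gives a spanning annulus $A$ with
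\begin{equation}\label{eq:lower}
b\geq\beta\Lambda_\beta\,|A\cap J|.
\end{equation}
Comparing with \eqref{eq:upper} again, we see that $|A\cap J|=w$ for large $|n|$.

Let $\epsilon=\pm1$ be the sign of $n$. By \eqref{eq:rho}, the outward twist along $A$ is $h_A^\epsilon$. So (F1) and Proposition~\ref{prop:main}(2) give
\[
\bn_g(K^{n+\epsilon})=\bn_g(h_A^\epsilon(K^n))\leq\bn_g(K^n)+w\beta.
\]
Thus the integers $\bn_g(K^n)-w\beta|n|$ are eventually non-increasing as $n\to+\infty$, and also as $n\to-\infty$. They are bounded below by \eqref{eq:lower}. Hence they are eventually constant in each direction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Part (1) says that the sequence is unbounded exactly when $w\beta_g>0$. For (2), an annulus that lies in a sphere in $S^3$ is bounded by the trivial link, so here $\beta_0=\bn_0(L_1)$. For (3), remove from the twisting disk a small subdisk that misses $K$. Twisting along the remaining annulus gives the same links, and this annulus has $\beta_g=0$.
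\end{proof}

\section{Application to Teragaito's Knots and Other Families}\label{sec:applications}

Teragaito \cite{teragaito} found infinitely many knots in $S^3$ on which $+4$-surgery gives the same small Seifert fiber space $M$. Their surgery-duals $K^n\subset M$ are related by twisting along an annulus $\hatR$ that $K=K^0$ meets once. It is shown in \cite[section 3]{bgl} that $\bn_2(K^n)\to\infty$. The catching surface used there has $\chi(Q)=-2$ and $|p_1|=|p_2|=\Delta_K=1$, so the slope of \eqref{eq:bgl} is $1/144$.

\begin{cor}
The surgery-duals of Teragaito's knots satisfy $\bn_2(K^n)=\bn_2(L_1)\,|n|+c_\pm$ for $\pm n$ large.
\end{cor}

\begin{proof}
The sequence is unbounded, so $w\beta_2>0$ by Theorem~\ref{thm:exact}. Thus $w=1$ and $\beta_2=\bn_2(L_1)$.
\end{proof}

For each $m>1$, Bowman, Taylor and Zupan \cite{btz} consider the twisted torus knots $K^n=T(mn+1,mn+n+1,n,\pm1)$, which are Berge knots. They arise by twisting an unknot along an annulus that it meets once, and whose core is the $(m,m+1)$-torus knot. In \cite{btz}, inequality \eqref{eq:bgl} is used to bound $\bn_1(K^n)$ below by a linear function of slope $1/(144m)$.

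\begin{cor}
For each of these families there is an integer $c$ such that $\bn_1(K^n)=n+c$ for all large $n$.
\end{cor}

\begin{proof}
As before $w\beta_1>0$, so $w=1$. A torus knot has genus one bridge number $1$, so $\beta_1=1$.
\end{proof}

\begin{remark}
The constants $c_+$ and $c_-$ of Theorem~\ref{thm:exact} can differ. Let $\hatR\subset S^3$ be a Hopf band and let $K$ be a meridian of $L_1$, so that $w=\beta_0=1$. For one of the two Hopf bands, $K^n$ is the $(n,n+1)$-torus knot up to mirror image. Its bridge number is $n$ for $n\geq1$ and $|n|-1$ for $n\leq-2$ \cite{schubert}.
\end{remark}

\end{document}
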